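\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\bfz}{\mathbb{Z}}
\newcommand{\bfq}{\mathbb{Q}}

\begin{document}

\title[Lens spaces as Legendrian surgeries]{Lens spaces as Legendrian surgeries on nonplanar contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit a Stein fillable contact $3$-manifold of support genus one on which a single Legendrian surgery yields the lens space $L(6,5)$ with its canonical contact structure. Thus there is a Stein cobordism from a nonplanar contact manifold to a planar one. The same method shows that every tight contact structure on almost every lens space comes from a nonplanar contact manifold by one Legendrian surgery.
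\end{abstract}

\maketitle

\section{Introduction}

The support genus of a closed contact $3$-manifold is the least genus of a page of a supporting open book \cite{eo}, and the contact manifold is called planar if this genus is zero. All overtwisted contact structures are planar \cite{e}, and so are all tight contact structures on lens spaces \cite{sc}. By a theorem of Wendl \cite{w}, each Stein filling of a planar contact manifold is a genus-zero PALF (positive allowable Lefschetz fibration) over the disk.

Several obstructions to planarity are known. The intersection form of a Stein filling of a planar contact manifold embeds in a negative definite diagonal lattice (see \cite{e} and \cite{ggp}). The Euler characteristics of the fillings are bounded \cite{k}, although there may be infinitely many fillings \cite{b}. The contact invariant in $HF^+$ lies in the image of every power of $U$ \cite{oss}, and certain configurations of surfaces cannot occur in a filling \cite{ggp}. Each of these properties passes from the convex end of a Stein cobordism to its concave end, because Stein fillings of the concave end extend over the cobordism and the contact invariant is natural.

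One is led to ask whether planarity itself passes to the concave end. Ghiggini, Golla and Plamenevskaya \cite{ggp} proved that it does when both ends are links of normal surface singularities with their canonical contact structures. They put this forward as a step towards showing that no Weinstein cobordism leads from a nonplanar contact manifold to a planar one and, more generally, that the support genus is monotone under cobordisms. As far as we know, both questions have remained open.

In this paper, we answer both in the negative. For each $p\geq 6$ we write down a genus-one open book whose contact manifold $(Y_p,\xi_p)$ is Stein fillable and not planar, and which becomes $(L(p,p-1),\xi_{can})$ after one Legendrian surgery (Theorem~\ref{explicit}). These examples fit into an infinite sequence of Legendrian surgeries along which the support genus is alternately zero and one.

We then prove that such surgeries are common. A planar contact manifold arises in this way whenever one of its Stein fillings contains a chain of five classes of square $-2$, or sufficiently many orthogonal classes of any one square (Theorem~\ref{main}). As a corollary, this happens for every tight contact structure on a set of lens spaces of density one.

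Our approach has features in common with the method of Bhupal and Ozbagci \cite{bo} for the fillings of lens spaces. They record a filling by vanishing cycles on a disk with holes, each described by the holes it encloses, and they move between fibrations by rewriting the monodromy with the help of cancelling pairs of Dehn twists. Our obstruction to planarity uses the same kind of description, and we present the explicit surgery by a rewriting of the monodromy in a similar spirit. The closest earlier work is \cite{ggp}, where the intersection form of a genus-zero PALF is computed from its vanishing cycles and used to exclude configurations of classes. The new point here is that planarity also forces certain classes to be \emph{present}, and a condition of that kind need not survive the removal of a handle.

Background on Lefschetz fibrations, open books and Stein handlebodies can be found in \cite{gs} and \cite{ozst}. We write $t_c$ for the right-handed Dehn twist along a curve $c$ and compose mapping classes as functions. The sign of the intersection pairing on a surface is fixed by the formula $[t_c(d)]=[d]+\langle c,d\rangle[c]$. For a compact oriented $4$-manifold $X$, we write $H(X)$ for $H_2(X;\bfz)$ equipped with the \emph{negative} of the intersection form.

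\section{Planar fillings as integer kernels}\label{kernels}

\subsection{Wendl's description of the fillings}

Let $P$ be a compact oriented surface with nonempty boundary, and let $c_1,\ldots,c_k$ be homologically nontrivial simple closed curves on $P$. We denote by $X=(P;c_1,\ldots,c_k)$ the PALF over $D^2$ with these ordered vanishing cycles. It is a Stein filling of the contact manifold supported by the open book $(P,t_{c_1}\cdots t_{c_k})$; see \cite{lp}, \cite{ao} and \cite{ozst}. We need the following converse.

\begin{Thm}[Wendl \cite{w}]\label{wendl}
If $(Y,\xi)$ is supported by an open book with planar page $P$, then every Stein filling of $(Y,\xi)$ is orientation-preserving diffeomorphic to a PALF over $D^2$ with fiber $P$.
\end{Thm}

\subsection{Coordinates on the second homology}\label{coord}

Orient the curves $c_i$. The group $H_2(X,P;\bfz)$ is freely generated by the Lefschetz thimbles, and the boundary of the $i$th thimble is $c_i$. Hence
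$$H_2(X;\bfz)=\Big\{(y_1,\ldots,y_k)\in\bfz^k \;\Big|\; \sum y_i[c_i]=0 \text{ in } H_1(P;\bfz)\Big\}.$$
We call the homomorphism $y_i\colon H_2(X;\bfz)\to\bfz$ the \emph{coordinate} of $c_i$. We will follow the coordinates through three standard operations.

\smallskip
\noindent\emph{Hurwitz moves.} Two consecutive vanishing cycles $(c,d)$ may be replaced by $(t_c(d),c)$ or by $(d,t_d^{-1}(c))$ without changing $X$. The thimbles transform by the same Picard--Lefschetz formula as their boundaries. So if $(y_c,y_d)$ are the old coordinates, the new ones are, respectively,
\begin{equation}\label{hurwitz}
(y_d,\; y_c-\langle c,d\rangle y_d)\qquad\text{and}\qquad (y_d+\langle d,c\rangle y_c,\; y_c).
\end{equation}

\noindent\emph{Deletion.} Omitting $c_j$ gives a PALF $X'\subset X$, and the inclusion identifies $H(X')$ isometrically with the sublattice $\{y_j=0\}$ of $H(X)$. If $j=k$, then $\partial X$ is obtained from $\partial X'$ by Legendrian surgery along a Legendrian realization of $c_k$ on a page.

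\smallskip
\noindent\emph{Stabilization.} Attach a $1$-handle to $P$ and insert, at any place in the list, a new vanishing cycle that runs once over this handle. Up to a cyclic permutation of the monodromy, this is a positive stabilization of the open book, so the contact boundary does not change. The new cycle is the only one that crosses the handle. Hence its coordinate vanishes, while $H(X)$ and the old coordinates remain as they were.

\subsection{Planar lattices}

We give $\bfz^k$ its standard inner product and its standard basis $e_1,\ldots,e_k$. The \emph{norm} of a vector $x$ is $x\cdot x$, and a \emph{root} is a vector of norm two.

\begin{Def}\label{planardef}
A lattice is \emph{planar} if it is isometric to
$$\ker M=\{x\in\bfz^k \mid Mx=0\}$$
for some matrix $M$ with entries in $\{0,1\}$ and with no zero column.
\end{Def}

The next statement is a reformulation of the computation in \cite{ggp}. The idea of counting the holes enclosed by the vanishing cycles also appears in \cite{pv}. We include the short proof.

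\begin{Prop}\label{planar}
If $W$ is a Stein filling of a planar contact manifold, then $H(W)$ is a planar lattice. Every planar lattice occurs in this way.
\end{Prop}

\begin{proof}
By Theorem~\ref{wendl} we may assume that $W=(P;c_1,\ldots,c_k)$, where $P$ is a disk $D$ with $n$ holes. Orient each $c_i$, and the circle around each hole, as the boundary of a disk in $D$. The circles around the holes form a basis of $H_1(P;\bfz)$, and $[c_i]$ is the sum of those enclosed by $c_i$. So the map $y\mapsto\sum y_i[c_i]$ is given by a matrix $M$ with entries in $\{0,1\}$. No column is zero, because the fibration is allowable.

Filling in the holes embeds $W$ in the Lefschetz fibration with fiber $D$ and the same vanishing cycles. The latter is $D^4$ with $k$ two-handles attached along a $(-1)$-framed unlink. Its thimbles give a basis of its second homology with intersection matrix $-I$. Therefore $H(W)$ is isometric to $\ker M\subset\bfz^k$.

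Conversely, given $M$, take one hole for each row. For each column, choose a simple closed curve enclosing exactly the holes in which that column has a $1$.
\end{proof}

Let $L=\ker M$ be planar. The sum of the rows of $M$ has positive entries and is orthogonal to $L$. Hence every nonzero vector of $L$ has entries of both signs. In particular, $L$ has no vector of norm one, and every root of $L$ has the form $e_i-e_j$. Two such roots are orthogonal exactly when their supports are disjoint.

\subsection{Classes forced by planarity}

\begin{Lem}\label{forced}
Let $L$ be a planar lattice. Suppose that $r_1,r_2,r_3\in L$ are roots and that $w\in L$ has norm four, with
$$r_1\cdot r_2=r_3\cdot r_2=w\cdot r_2=-1,\qquad r_1\cdot r_3=w\cdot r_1=w\cdot r_3=0.$$
Then $w$ is the sum of two roots of $L$.
\end{Lem}

\begin{proof}
Write $L=\ker M$ and number the coordinates so that $r_2=e_2-e_3$. Each of $r_1$ and $r_3$ has the form $e_i-e_2$ or $e_3-e_i$ with $i\notin\{2,3\}$, and their supports are disjoint. So we may assume that
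$$\{r_1,r_3\}=\{e_1-e_2,\;e_3-e_4\}.$$
The entries of $w$ then satisfy $w_1=w_2$, $w_3=w_4$ and $w_3-w_2=1$. Since $2w_2^2+2w_3^2\leq4$, one of $w_2,w_3$ is $0$ and the other is $\pm1$. The remaining entries of $w$ have squares adding up to two. After renumbering them, we get
$$\pm w=e_i+e_j+\epsilon e_5+\epsilon' e_6,\qquad i<j\leq4,\quad \epsilon,\epsilon'\in\{\pm1\}.$$

Let $m$ be a row of $M$. It is orthogonal to $r_1,r_2,r_3$, so its first four entries have a common value $\beta\in\{0,1\}$. It is orthogonal to $w$, so
$$2\beta+\epsilon m_5+\epsilon' m_6=0.$$
The first column of $M$ is not zero, so $\beta=1$ for some row. This gives $\epsilon=\epsilon'=-1$. Thus every row satisfies $m_5+m_6=2\beta$. As all the entries are $0$ or $1$, it follows that $m_5=m_6=\beta$. Hence the roots $e_i-e_5$ and $e_j-e_6$ lie in $\ker M=L$, and their sum is $\pm w$.
\end{proof}

By a \emph{chain} in a lattice we mean a sequence of roots $r_1,\ldots,r_n$ with $r_i\cdot r_{i+1}=-1$, and with $r_i\cdot r_j=0$ for $|i-j|\geq2$.

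\begin{Lem}\label{chain}
If $r_1,\ldots,r_5$ is a chain in a planar lattice $L$, then the lattice $r_5^\perp=\{x\in L\mid x\cdot r_5=0\}$ is not planar.
\end{Lem}

\begin{proof}
Set $w=r_3+2r_4+r_5$. Then $w\cdot w=4$, $w\cdot r_2=-1$, and $w$ is orthogonal to $r_1$, $r_3$ and $r_5$. So $r_1,r_2,r_3,w$ lie in $r_5^\perp$ and have the inner products required in Lemma~\ref{forced}. If $r_5^\perp$ were planar, then $w$ would be the sum of two roots of $r_5^\perp$.

Now write $L=\ker M\subset\bfz^k$. Two roots whose sum has norm four are orthogonal, so they have disjoint supports. Hence $w$ has two entries $1$, two entries $-1$ and no other nonzero entry. Such a vector has exactly two decompositions as a sum of two vectors of the form $e_i-e_j$. These must be
$$w=r_4+(r_3+r_4+r_5)=(r_3+r_4)+(r_4+r_5).$$
Each of the four summands has inner product $\pm1$ with $r_5$, which is a contradiction.
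\end{proof}

\subsection{An example}\label{example}

Let $A$ be an annulus with core $a$. The PALF $(A;a,\ldots,a)$ with $p$ vanishing cycles fills $(L(p,p-1),\xi_{can})$. Its matrix is a single row of ones, so its lattice is
$$A_{p-1}=\{x\in\bfz^p\mid x_1+\cdots+x_p=0\}.$$
For $p\geq6$ the roots $e_{p-5}-e_{p-4},\ldots,e_{p-1}-e_p$ form a chain of length five. By Lemma~\ref{chain}, the lattice
$$\Lambda_p=\{x\in A_{p-1}\mid x_{p-1}=x_p\}$$
is not planar. It is the orthogonal complement in $\bfz^p$ of the primitive sublattice spanned by the orthogonal vectors $(1,\ldots,1)$ and $e_{p-1}-e_p$. Its determinant is therefore $2p$.

\section{Cancelling pairs and Legendrian surgeries}\label{cancel}

In this section we realize $\Lambda_p$ by a Stein subdomain of the filling in Section~\ref{example}. We stabilize twice and then rewrite the monodromy so that one vanishing cycle has coordinate $x_{p-1}-x_p$.

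Attach to $A$ a $1$-handle joining its two boundary circles. The result is a one-holed torus $T$. Let $b\subset T$ be a curve that runs once over the handle and meets $a$ once, oriented so that $\langle a,b\rangle=1$. Put
$$a'=t_b^{-1}(a),\qquad d=t_a^2(b).$$
Then $[a']=[a]+[b]$ and $[d]=2[a]+[b]=[a]+[a']$. Each of $a$ and $a'$ has algebraic intersection number $\pm1$ with $d$. As $T$ is a one-holed torus, each can be isotoped to meet $d$ exactly once.

Cutting $T$ along $d$ gives a pair of pants. In it, let $\gamma$ be an arc with both ends on $\partial T$ that separates the two copies of $d$. Up to isotopy, each of $a$ and $a'$ meets $\gamma$ exactly once. Attach a second $1$-handle at the ends of $\gamma$ to get a two-holed torus $T'$, and let $c$ be the union of $\gamma$ and the core of this handle. Since $c$ is disjoint from $d$, we can orient it so that
\begin{equation}\label{signs}
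\langle c,a\rangle=1,\qquad\langle c,a'\rangle=-1.
\end{equation}

Write $a^n$ for $n$ consecutive copies of $a$ in a list of vanishing cycles, and define
$$X_p=\big(T';\,a^{p-2},\,b,\,t_c(a'),\,t_c(a)\big).$$
All of these curves are nonseparating. The contact boundary $(Y_p,\xi_p)$ of $X_p$ is supported by the open book with page $T'$ and monodromy
$$\phi_p=t_a^{p-2}\,t_b\,t_c\,t_{a'}\,t_a\,t_c^{-1}.$$

\begin{Thm}\label{explicit}
For $p\geq6$, the contact manifold $(Y_p,\xi_p)$ is Stein fillable and has support genus one, and $H_1(Y_p;\bfz)$ has order $2p$. Each arrow in
$$(L(p-2,p-3),\xi_{can})\longrightarrow(Y_p,\xi_p)\longrightarrow(L(p,p-1),\xi_{can})$$
is realized by Legendrian surgery along a knot. In particular, there is a Stein cobordism from a nonplanar contact manifold to a planar one.
\end{Thm}

\begin{proof}
We start from $(A;a^p)$, whose coordinates are $x_1,\ldots,x_p$. Stabilize by inserting $b$ before the last copy of $a$, and apply the Hurwitz move $(a,b)\to(b,a')$. By \eqref{hurwitz}, we obtain
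$$(T;\,a^{p-2},\,b,\,a',\,a)\quad\text{with coordinates}\quad(x_1,\ldots,x_{p-2},\,-x_{p-1},\,x_{p-1},\,x_p).$$
Stabilize again by inserting $c$ after $b$. The new vanishing cycle has coordinate zero, and the monodromy becomes $t_a^{p-2}t_bt_ct_{a'}t_a$. Appending the cancelling pair $t_c^{-1}t_c$ gives
$$t_a^{p-2}\,t_b\,\big(t_c\,t_{a'}\,t_a\,t_c^{-1}\big)\,t_c=\phi_p\,t_c.$$
On the vanishing cycles, this rewriting consists of the two Hurwitz moves
$$(c,a',a)\to(t_c(a'),c,a)\to(t_c(a'),t_c(a),c).$$
By \eqref{hurwitz} and \eqref{signs}, the coordinate of $c$ is now
$$-\langle c,a'\rangle x_{p-1}-\langle c,a\rangle x_p=x_{p-1}-x_p.$$

We have arrived at a PALF that fills $(L(p,p-1),\xi_{can})$ and has lattice $A_{p-1}$. Deleting its last vanishing cycle $c$ leaves $X_p$. This gives the second arrow, and it shows that $H(X_p)=\Lambda_p$. Since $\Lambda_p$ is not a planar lattice, $(Y_p,\xi_p)$ is not planar by Proposition~\ref{planar}. The page $T'$ has genus one, so the support genus is exactly one.

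The classes $[a]$, $[b]$ and $[t_c(a)]=[a]+[c]$ generate $H_1(T';\bfz)$. Hence $H_1(X_p;\bfz)=0$, and the order of $H_1(Y_p;\bfz)$ is $\det\Lambda_p=2p$.

For the first arrow, delete the last vanishing cycle $t_c(a)$ of $X_p$. Since $a'$ meets $c$ once, the curve $t_c(a')$ runs once over the second $1$-handle. So the remaining PALF is a stabilization of $(T;a^{p-2},b)$, which is in turn a stabilization of $(A;a^{p-2})$.
\end{proof}

\begin{Cor}
There is an infinite sequence of Stein fillable contact manifolds, each obtained from the previous one by Legendrian surgery along a knot, whose support genera are $0,1,0,1,\ldots$
\end{Cor}

\begin{proof}
Take $L(4,3)\to Y_6\to L(6,5)\to Y_8\to L(8,7)\to\cdots$.
\end{proof}

\section{Stein fillings and nonplanar subdomains}\label{general}

We now show that Theorem~\ref{explicit} is an instance of a general phenomenon.

\begin{Thm}\label{main}
Let $W$ be a Stein filling of a planar contact manifold $(Y,\xi)$. Suppose that one of the following holds:
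\begin{enumerate}
\item[(a)] $H(W)$ contains a chain of five roots.
\item[(b)] For some $N\geq2$, $H(W)$ contains $25N^3+1$ pairwise orthogonal vectors of norm $N$.
\end{enumerate}
Then $(Y,\xi)$ is obtained by Legendrian surgery along a knot from a contact manifold that is Stein fillable and not planar.
\end{Thm}

The proof rests on two lemmas. The first one replaces the explicit rewriting of Section~\ref{cancel} by handle slides.

\begin{Lem}\label{slide}
Let $W$ be a Stein filling of $(Y,\xi)$, and let $f\colon H_2(W;\bfz)\to\bfz$ be a nonzero homomorphism. Then $(Y,\xi)$ is obtained by Legendrian surgery along a knot from the boundary of a Stein domain $W'$ such that $H(W')$ is isometric to $\ker f$.
\end{Lem}

\begin{proof}
Present $W$ by Weinstein $2$-handles $h_1,\ldots,h_k$ attached to a $1$-handlebody along an oriented Legendrian link $K_1\cup\cdots\cup K_k$ (see \cite{g} and \cite{ce}). The group $H_2(W;\bfz)$ is the kernel of the boundary map on the free abelian group $C_2$ generated by the $h_i$. The image of that map is free, so the kernel is a direct summand. Hence $f$ extends to a homomorphism $F\colon C_2\to\bfz$.

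We use the Legendrian handle slide of Ding and Geiges \cite{dg}. If $K_i$ and $K_j$ are in a standard position in a Darboux ball, then $K_i$ is Legendrian isotopic, in the result of Legendrian surgery along $K_j$, to a band sum of $K_i$ with a push-off of $K_j$. This move preserves the $4$-manifold and its contact boundary, and it replaces the basis element $h_i$ by $h_i\pm h_j$. Both signs are available. Indeed, a contact isotopy supported away from the other components carries a short segment of $K_i$ to any prescribed short Legendrian segment near $K_j$, with either orientation.

Apply the Euclidean algorithm to the integers $F(h_1),\ldots,F(h_k)$ by means of such slides. After renumbering, we may assume that $F(h_i)=0$ for $i<k$ and that $F(h_k)\neq0$. Let $W'$ be the Stein domain obtained by omitting $h_k$. Then $H_2(W';\bfz)$ consists of the cycles in which $h_k$ has coefficient zero, and these form $\ker f$.
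\end{proof}

The first step in the proof of the next lemma is in the spirit of the theorem of Deza and Frankl \cite{df} that large equidistant sets of vectors form sunflowers. We prove what we need directly.

\begin{Lem}\label{orthogonal}
Let $L$ be a positive definite integral lattice, let $N\geq2$, and put $m=25N^3$. Suppose that $u_0,\ldots,u_m\in L$ are pairwise orthogonal vectors of norm $N$. Let $f\colon L\to\bfq$ be a homomorphism with
$$f(u_1)=\cdots=f(u_m)=1,\qquad f(u_0)=-(N+1).$$
Then $\ker f$ is not planar.
\end{Lem}

\begin{proof}
Throughout, the indices $i$ and $j$ range over $1,\ldots,m$. The lattice $\Lambda=\ker f$ contains the differences $u_i-u_j$ and the vector
$$w=(N+1)u_1+u_0.$$
Suppose that $\iota\colon\Lambda\to\ker M\subset\bfz^k$ is an isometry, with $M$ as in Definition~\ref{planardef}. We extend $\iota$ linearly to $\Lambda\otimes\bfq$.

We first find $p_1,\ldots,p_m\in\bfz^k$ such that
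\begin{equation}\label{frame}
p_i-p_j=\iota(u_i-u_j),\qquad p_i\cdot p_j=N\delta_{ij}.
\end{equation}
Let $\bar u$ be the mean of $u_1,\ldots,u_m$, and put $v_i=\iota(u_i-\bar u)\in\bfq^k$. Then
$$\sum_i v_i=0,\qquad v_i\cdot v_j=N\delta_{ij}-\frac Nm.$$
The $v_i$ are congruent to each other modulo $\bfz^k$. So there is $z\in\bfq^k$, with $|z_l|\leq\frac12$ for every $l$, such that all the vectors $p_i=v_i+z$ lie in $\bfz^k$.

For a fixed $l$, the integers $p_i\cdot e_l$ have mean $z_l$. Since $n^2\geq|n|$ for every integer $n$, we have
\begin{equation}\label{variance}
\sum_i(v_i\cdot e_l)^2=\sum_i(p_i\cdot e_l)^2-mz_l^2\geq m|z_l|-mz_l^2\geq\frac m2|z_l|.
\end{equation}
The largest eigenvalue of the Gram matrix of the $v_i$ is $N$, so the left side of \eqref{variance} is at most $N$. Thus $|z_l|\leq2N/m$. Summing \eqref{variance} over $l$ and using $\sum_iv_i\cdot v_i\leq mN$, we also get $\sum_l|z_l|\leq2N$. Therefore $z\cdot z\leq4N^2/m$. By the Cauchy--Schwarz inequality,
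$$|p_i\cdot p_j-N\delta_{ij}|\leq\frac Nm+4\sqrt{\frac{N^3}{m}}+\frac{4N^2}{m}\leq\frac1{100}+\frac45+\frac2{25}<1.$$
The left side is an integer, so \eqref{frame} holds.

Next consider the vector $q=\iota(w)-(N+1)p_1\in\bfz^k$. We claim that $q\cdot q=N$. By \eqref{frame},
$$\iota(w)\cdot(p_i-p_j)=w\cdot(u_i-u_j)=(N+1)\,p_1\cdot(p_i-p_j).$$
So the integer $s=q\cdot p_i$ does not depend on $i$. Expanding the norm of $\iota(w)$, which equals $(N+1)^2N+N$, we find that
$$q\cdot q=N-2(N+1)s.$$
On the other hand, Bessel's inequality for the orthogonal vectors $p_i$ gives $q\cdot q\geq ms^2/N$. If $s\neq0$, it follows that $ms^2/N\leq(3N+2)s^2$, which is false for $m=25N^3$. Hence $s=0$, and the claim follows.

Now let $y$ be a row of $M$. Since $\iota(w)\in\ker M$, we have
$$(N+1)\,y\cdot p_1=-y\cdot q.$$
The entries of $y$ are $0$ or $1$, so $|y\cdot q|\leq\sum_l|q_l|\leq q\cdot q=N$. This forces $y\cdot p_1=0$. We conclude that $p_1\in\ker M$, so $p_1=\iota(x)$ for some $x\in\Lambda$.

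By \eqref{frame}, $x\cdot x=N$ and $x\cdot(u_1-u_i)=N$ for $i\geq2$. Thus the integers $x\cdot u_i$ with $i\geq2$ have a common value $t$. Bessel's inequality in $L$ gives $(m-1)t^2\leq N^2$, so $t=0$ and $x\cdot u_1=N$. Then $x-u_1$ has norm zero, and $x=u_1$. This is impossible, since $f(x)=0$ and $f(u_1)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The lattice $H(W)$ is planar by Proposition~\ref{planar}, and in particular it is positive definite. In case (a), let $f$ be the inner product with the last root of the chain. In case (b), the given vectors are linearly independent, so there is a homomorphism $H(W)\to\bfq$ with the values prescribed in Lemma~\ref{orthogonal}. Let $f$ be a nonzero multiple of it with integer values.

In both cases $f\neq0$, and $\ker f$ is not planar, by Lemma~\ref{chain} or Lemma~\ref{orthogonal}. Let $W'$ be the Stein domain given by Lemma~\ref{slide}. Its contact boundary is not planar, by Proposition~\ref{planar}, and one Legendrian surgery turns it into $(Y,\xi)$.
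\end{proof}

Recall that the fraction $p/q$ of a lens space $L(p,q)$ has a unique Hirzebruch--Jung expansion $p/q=[a_1,\ldots,a_l]$ with all $a_i\geq2$.

\begin{Cor}\label{lens}
Suppose that five consecutive entries of $[a_1,\ldots,a_l]$ equal $2$, or that some integer $N$ occurs at least $50N^3+1$ times among the entries. Then every tight contact structure on $L(p,q)$ is obtained by Legendrian surgery along a knot from a nonplanar Stein fillable contact manifold.
\end{Cor}

\begin{proof}
Every tight contact structure on $L(p,q)$ is planar \cite{sc}. It is also filled by a Stein structure on the linear plumbing of spheres with weights $-a_1,\ldots,-a_l$ (see \cite{gi} and \cite{h}). In the first case, five of the spheres form a chain of roots. In the second case, at least $25N^3+1$ of the spheres of weight $-N$ occupy positions of the same parity, and these are pairwise disjoint. So Theorem~\ref{main} applies.
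\end{proof}

\begin{Cor}\label{density}
Among the coprime pairs $(p,q)$ with $1\leq q<p\leq n$, the proportion for which the conclusion of Corollary~\ref{lens} holds tends to $1$ as $n\to\infty$.
\end{Cor}

\begin{proof}
The numbers $\tau\in(0,1)$ for which the Hirzebruch--Jung expansion of $1/\tau$ begins with a given finite string form an interval with rational endpoints. Let $U$ be the union of the interiors of these intervals, over all strings that end with five entries equal to $2$. If $q/p\in U$, then Corollary~\ref{lens} applies to $L(p,q)$.

Suppose that $1/\tau$ is irrational, with ordinary partial quotients $c_0,c_1,c_2,\ldots$ Its Hirzebruch--Jung expansion is then
$$[\,c_0+1,\underbrace{2,\ldots,2}_{c_1-1},c_2+2,\underbrace{2,\ldots,2}_{c_3-1},c_4+2,\ldots\,]$$
(see \cite{z}). So $\tau\in U$ as soon as $c_j\geq6$ for some odd $j$. The Gauss map is mixing, so its square is ergodic, and this condition holds for almost every $\tau$. Thus $U$ is an open set of full measure. The Farey fractions of order $n$ become equidistributed in $(0,1)$ as $n\to\infty$, so the proportion of them that lie in $U$ tends to $1$.
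\end{proof}

The same tools determine how much of Proposition~\ref{planar} does pass to the concave end of a Stein cobordism.

\begin{Cor}\label{primitive}
A lattice has the form $H(W')$, for a Stein filling $W'$ of a connected contact manifold that admits a Stein cobordism to a planar one, if and only if it is isometric to a primitive sublattice of a planar lattice.
\end{Cor}

\begin{proof}
Given $W'$ and the cobordism, let $W$ be their union. Then $H(W)$ is planar. Since $W$ is obtained from $W'$ by attaching handles of index at most two, $H_3(W,W';\bfz)=0$ and $H_2(W,W';\bfz)$ is free. Hence $H(W')$ is a primitive sublattice of $H(W)$.

Conversely, a primitive sublattice of a planar lattice is the common kernel of finitely many homomorphisms to $\bfz$. Realize the planar lattice by Proposition~\ref{planar}, and apply Lemma~\ref{slide} repeatedly.
\end{proof}

\subsection{An example}

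We describe the smallest example of Theorem~\ref{explicit} in terms of braids. The curves $d,a,c$ form a standard chain on $T'$: the curve $a$ meets each of the other two once, and $d$ is disjoint from $c$. So their Dehn twists are the lifts of the generators $\sigma_1,\sigma_2,\sigma_3$ of the braid group on four strands to the double branched cover of the disk. From $d=t_a^2(b)$ and $a'=t_a(b)$ (as unoriented curves) we get
$$t_b=t_a^{-2}t_dt_a^2,\qquad t_{a'}=t_a^{-1}t_dt_a.$$
Therefore $\phi_6$ is the lift of
$$\beta=\sigma_2^2\,\sigma_1\,\sigma_2^2\,\sigma_3\,\sigma_2^{-1}\,\sigma_1\,\sigma_2^2\,\sigma_3^{-1},$$
and $(Y_6,\xi_6)$ is the contact double branched cover of the closure of $\beta$. The Legendrian surgery replaces $\beta$ by $\beta\sigma_3$. Removing the only remaining $\sigma_3$ by a positive destabilization leaves
$$\sigma_2^2\,\sigma_1\sigma_2\sigma_1\,\sigma_2^2=\sigma_2^3\,\sigma_1\,\sigma_2^3.$$
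A second destabilization leaves the sixth power of the generator of the braid group on two strands. Its closure has double branched cover $L(6,5)$, as expected.

\begin{Rem}
The obstruction we have used depends only on the intersection form. So no Stein domain with the intersection form of $X_p$, $p\geq 6$, has planar boundary. In the other direction, Theorem~\ref{explicit} shows that planarity cannot be characterized by any collection of conditions that pass to the concave end of a Stein cobordism. In particular, $(Y_p,\xi_p)$ satisfies all the necessary conditions listed in the introduction.
\end{Rem}

Our method needs second homology, and so it says nothing when the convex end is the standard $S^3$. We close with this remaining question: Does some nonplanar contact $3$-manifold admit a Stein cobordism to $(S^3,\xi_{std})$?

\end{document}
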